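\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\D}{\mathcal{D}}

\title{Eigenvalues of Hermite and Laguerre ensembles:\\ Large Beta Asymptotics without Matrix Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorems of Dumitriu and Edelman on the $\beta$-Hermite and $\beta$-Laguerre ensembles as $\beta \to \infty$, including their covariance formulas. The proof starts from the joint densities and needs only calculus and textbook formulas for the classical polynomials. The Gaussian limit follows from $1+t \le e^t$, and the covariance is a telescoping sum. The same telescoping proves an identity for the Airy function which Andraus, Hermann and Voit observed numerically.
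\end{abstract}

\section{Introduction}

At low temperature, the eigenvalues of a classical random matrix ensemble vibrate like a Gaussian vector around the roots of an orthogonal polynomial. This paper gives an elementary account of that fact and of the covariance of the vibration.

Two eigenvalues already show the method. Let $\lambda_1 > \lambda_2$ have density proportional to $(\lambda_1-\lambda_2)^{\beta} e^{-(\lambda_1^2+\lambda_2^2)/2}$. Then $(\lambda_1+\lambda_2)/\sqrt2$ is a standard normal, independent of $y = (\lambda_1-\lambda_2)/\sqrt2 - \sqrt{\beta}$, and the density of $y$ is proportional to
\[
e^{-y^2/2} \left[ (1+t)\, e^{-t} \right]^{\beta}, \qquad t = y/\sqrt{\beta} > -1~.
\]
The bracket never exceeds $1$, and its $\beta$th power tends to $e^{-y^2/2}$. So $y$ becomes a normal of variance $1/2$, and the eigenvalues fluctuate around $\pm\sqrt{\beta/2}$ with limiting variances $3/4$ and covariance $1/4$.

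In general, the $\beta$-Hermite ensemble of size $k$ is defined by the eigenvalue density
\begin{equation} \label{herm}
f^H_{\beta}(\lambda) ~\propto~ \prod_{i<j} |\lambda_i-\lambda_j|^{\beta} ~\prod_{i=1}^k e^{-\lambda_i^2/2}
\end{equation}
on $\mathbb{R}^k$. The values $\beta = 1,2,4$ give the Gaussian orthogonal, unitary and symplectic ensembles. The $\beta$-Laguerre ensemble of parameter $a > (k-1)\beta/2$ is defined on $(0,\infty)^k$ by
\begin{equation} \label{lag}
f^L_{\beta,a}(\lambda) ~\propto~ \prod_{i<j} |\lambda_i-\lambda_j|^{\beta} ~\prod_{i=1}^k \lambda_i^{a-(k-1)\beta/2-1} e^{-\lambda_i/2}~.
\end{equation}

Dumitriu and Edelman \cite[Theorems 3.1 and 4.1]{DE05} found the Gaussian limits of both ensembles, with covariances that are sums of fourfold products of orthogonal polynomials. They apply perturbation theory to tridiagonal matrices with normal and $\chi$ entries. That step is brief, but it rests on their earlier theorem \cite{DE02} that these matrices have the eigenvalue laws \eqref{herm} and \eqref{lag}. To prove this one parametrizes tridiagonal matrices by spectral data, expresses the Vandermonde determinant through the entries, and computes a Jacobian for each model.

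Voit \cite{V} obtained the Gaussian limits from the densities, using Selberg-type constants and Stirling's formula. His answer is the \emph{inverse} of the covariance matrix. Andraus and Voit \cite{AV} diagonalized it by induction, and Andraus, Hermann and Voit \cite{AHV} used dual orthogonal polynomials to write the covariance as a sum of twofold products. This form was also found in the Hermite case by Gorin and Kleptsyn \cite{GK}, and Nakano, Trinh and Wang \cite{NTW} recently gave an approach by stochastic calculus. The route through the densities stopped short of the formulas of \cite{DE05}: the authors of \cite[Remark 3.2]{AV} and \cite[Section 1]{AHV} report that they could not check directly that the two answers agree. The original statements thus still depended on the matrix models.

Here we go from the densities to the original statements in three steps of a few lines each. We use no matrix model, normalizing constant, Stirling formula, dual polynomials or stochastic calculus. Two of the steps are streamlined versions of known arguments.
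\begin{itemize}
\item The Gaussian limit (Lemma \ref{gauss}) is the computation in the example. It is Laplace's method as used in \cite{V, AV}, with the constants left out.
\item A single identity, \eqref{key}, gives both the center and the principal axes of the Gaussian. The center is due to Stieltjes \cite[Section 6.7]{Sz}, and the axes are in Ahmed et al.\ \cite{ABCOP}. The idea of finding them by deforming the polynomial is Calogero's \cite{C}; see also Sasaki \cite{S}.
\item The resulting sum for the covariance telescopes to the formulas of \cite{DE05} (Lemma \ref{tele}). To our knowledge this step is new, and it is the one that replaces the matrix models.
\end{itemize}

Section \ref{lemmas} contains the two lemmas, and Sections \ref{sec_herm} and \ref{sec_lag} the two theorems. Section \ref{appl}, which the proofs do not need, gives two applications.

\section{Gaussian asymptotics and a telescoping sum} \label{lemmas}

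Our first lemma supplies the Gaussian limit in both theorems. Let $\ell_1, \ldots, \ell_M$ be linear forms on $\mathbb{R}^k$, and let $\Omega$ be the set where all of them are positive. Given weights $m_{\alpha} > 0$, put
\[
U(x) = \frac{|x|^2}{2} - \sum_{\alpha=1}^M m_{\alpha} \log \ell_{\alpha}(x)~, \qquad x \in \Omega~.
\]

\begin{lemma} \label{gauss}
Let $z \in \Omega$ be a critical point of $U$, let $S$ be the Hessian of $U$ at $z$, and let $X$ have density proportional to $e^{-\beta U}$ on $\Omega$. As $\beta \to \infty$, the density of $Y = \sqrt{\beta}\,(X-z)$ converges to that of $N(0, S^{-1})$, locally uniformly and in $L^1$.

The same holds if the weights and the critical point depend on $\beta$ and have limits in $(0,\infty)$ and $\Omega$ respectively, with $S$ computed from the limits.
\end{lemma}

\begin{proof}
Put $t_{\alpha} = \ell_{\alpha}(y)/(\sqrt{\beta}\, \ell_{\alpha}(z))$. The point $z + y/\sqrt{\beta}$ lies in $\Omega$ exactly when all $t_{\alpha} > -1$. Since $\nabla U(z) = 0$, we have $\sqrt{\beta}\, z^T y = \beta \sum_{\alpha} m_{\alpha} t_{\alpha}$. Hence the density of $Y$ is proportional to
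\[
e^{-|y|^2/2} \prod_{\alpha} \left[ (1+t_{\alpha})_+ \, e^{-t_{\alpha}} \right]^{\beta m_{\alpha}}~.
\]
Each bracket lies in $[0,1]$, so this function is at most $e^{-|y|^2/2}$. As $\log(1+t) - t = -t^2/2 + O(t^3)$, it converges locally uniformly to
\[
\exp \Big( -\frac{|y|^2}{2} - \sum_{\alpha} \frac{m_{\alpha}\, \ell_{\alpha}(y)^2}{2\, \ell_{\alpha}(z)^2} \Big) = e^{-y^T S y/2}~.
\]
By dominated convergence it also converges in $L^1$, and we divide by its integral. The argument is unchanged when $m_{\alpha}$ and $z$ vary as stated.
\end{proof}

For the second lemma, let $p_0, p_1, \ldots$ be the orthonormal polynomials of an even weight on $\mathbb{R}$. Orthonormal polynomials will always have positive leading coefficients. We recall three facts from \cite[Sections 3.2 and 3.3]{Sz}. The roots of each $p_N$ are real and simple. There is a recurrence
\begin{equation} \label{rec}
s\, p_n(s) = b_{n+1}\, p_{n+1}(s) + b_n\, p_{n-1}(s)~, \qquad p_{-1} = 0, ~~ b_0 = 0~.
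\end{equation}
Finally, at roots $\xi, \eta$ of $p_N$ the Christoffel--Darboux formula reads
\begin{equation} \label{CD}
\sum_{n=0}^{N-1} p_n(\xi)\, p_n(\eta) = \begin{cases} b_N\, p_N'(\xi)\, p_{N-1}(\xi) & \mbox{if } \xi = \eta~, \\ 0 & \mbox{if } \xi \ne \eta~. \end{cases}
\end{equation}
In particular $p_{N-1}(\xi) \neq 0$.

\begin{lemma} \label{tele}
Let $\xi, \eta$ be roots of $p_N$, possibly equal, and let $r_n = \kappa\, p_n(\xi)\, p_n(\eta)$ for a constant $\kappa$. Put
\[
c_d = \sum_{n=0}^{N-1-d} r_n\, r_{n+d}~,
\]
so that $c_d = 0$ for $d \ge N$. If $1 \le d \le N$ and $b_{n+d}^2 - b_n^2 = d/2$ for all $n \ge 0$, then
\[
2\, b_N^2\, r_{N-1} \, \frac{r_{N-d}}{d} = c_{d-1} - c_{d+1}~.
\]
\end{lemma}

\begin{proof}
By homogeneity we may take $\kappa = 1$. For $n \ge 0$ let
\[
W_n = b_{n+d}\; p_n\, p_{n+d-1} - b_n\; p_{n-1}\, p_{n+d}~,
\]
and let $W_{-1} = 0$. Eliminating $p_{n+d-2}$ and $p_{n-2}$ from $W_{n-1}$ by \eqref{rec} gives the same two products with their coefficients exchanged:
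\[
W_{n-1} = b_n\; p_n\, p_{n+d-1} - b_{n+d}\; p_{n-1}\, p_{n+d}~.
\]
(For $n=0$ both sides vanish.) The cross terms therefore cancel in
\[
W_n(\xi) W_n(\eta) - W_{n-1}(\xi) W_{n-1}(\eta) = (b_{n+d}^2 - b_n^2)\, (r_n\, r_{n+d-1} - r_{n-1}\, r_{n+d})~.
\]
Sum over $0 \le n \le N-d$ and use $p_N(\xi) = p_N(\eta) = 0$. The left side gives $W_{N-d}(\xi) W_{N-d}(\eta) = b_N^2\, r_{N-1}\, r_{N-d}$, and the right side gives $\frac{d}{2}(c_{d-1} - c_{d+1})$.
\end{proof}

\begin{remark}
For Hermite polynomials, $W_n$ is essentially the numerator of the discrete Hermite kernel of Borodin and Olshanski \cite{BO}. Taking its difference along a diagonal imitates the treatment of the Airy kernel by Tracy and Widom \cite{TW}.
\end{remark}

\section{$\beta$-Hermite: zero and first-order asymptotics} \label{sec_herm}

Let $H_n$ be the orthonormal polynomials for the weight $e^{-s^2}$. By \cite[Section 5.5]{Sz},
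\[
b_n^2 = \frac{n}{2}~, \qquad H_n' = \sqrt{2n}\, H_{n-1}~, \qquad \D H_n = n H_n~, \quad \mbox{where } \D p = s\,p' - \tfrac12 p''~.
\]
Fix $k$, and let $h_1 > \cdots > h_k$ be the roots of $H_k$. Let $\lambda_1(A_{\beta}) > \cdots > \lambda_k(A_{\beta})$ be the eigenvalues of a matrix from the ensemble \eqref{herm}, scaled by $1/\sqrt{2k\beta}$.

\begin{theorem}[Dumitriu and Edelman] \label{thm_herm}
As $\beta \to \infty$, $\lambda_i(A_{\beta}) \to h_i/\sqrt{2k}$ in probability, and
\[
\sqrt{\beta} \left( \lambda_i(A_{\beta}) - \frac{h_i}{\sqrt{2k}} \right)_{1 \le i \le k} \longrightarrow~ \frac{1}{\sqrt{2k}}\, G
\]
in distribution (indeed in total variation). Here $G$ is a centered Gaussian vector with
\[
\Cov(G_i, G_j) = \frac{\sum\limits_{n=0}^{k-1} H_n^2(h_i) H_n^2(h_j) + \sum\limits_{n=0}^{k-2} H_{n+1}(h_i) H_n(h_i) H_{n+1}(h_j) H_n(h_j)}{\Big( \sum\limits_{n=0}^{k-1} H_n^2(h_i) \Big) \Big( \sum\limits_{n=0}^{k-1} H_n^2(h_j) \Big)}~.
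\]
\end{theorem}

\begin{proof}
By \eqref{herm}, the variables $X_i = \sqrt{2k}\, \lambda_i(A_{\beta})$ have joint density proportional to $e^{-\beta U}$ on $x_1 > \cdots > x_k$, where
\[
U(x) = \frac{|x|^2}{2} - \sum_{i<j} \log (x_i - x_j)~.
\]
If $P$ is a polynomial of degree $k$ with roots $x_1 > \cdots > x_k$, then
\[
\partial_i U(x) = x_i - \sum_{j \ne i} \frac{1}{x_i - x_j} = x_i - \frac{P''(x_i)}{2P'(x_i)} = \frac{\D P(x_i)}{P'(x_i)}~.
\]
Take $P = H_k - t H_n$ with $0 \le n < k$ and $t$ small. Its roots $x(t)$ start at $x(0) = h$ and move smoothly, with velocities $\dot{x}_i = H_n(x_i)/P'(x_i)$. Since $\D P = kP + (k-n)\, t H_n$, we get
\begin{equation} \label{key}
\nabla U(x(t)) = (k-n)\; t\; \dot{x}(t)~.
\end{equation}

At $t = 0$ this says that $h$ is a critical point of $U$. By Lemma \ref{gauss}, $\sqrt{\beta}\,(X - h) \to G \sim N(0, S^{-1})$ in total variation, where $S$ is the Hessian at $h$. This proves both limits, and it remains to compute $S^{-1}$.

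Differentiating \eqref{key} at $t=0$ gives $S \dot{x}(0) = (k-n)\, \dot{x}(0)$. So column $n$ of the matrix
\[
Q_{in} = \frac{H_n(h_i)}{\sqrt{k}\, H_{k-1}(h_i)}~, \qquad 1 \le i \le k, ~~ 0 \le n < k~,
\]
is an eigenvector of $S$ with eigenvalue $k-n$. By \eqref{CD},
\begin{equation} \label{norm}
\sum_{n=0}^{k-1} H_n(h_i) H_n(h_j) = k\, H_{k-1}^2(h_i)\, \delta_{ij}~,
\end{equation}
so $Q$ is orthogonal. Fix $i,j$ and put $r_n = Q_{in} Q_{jn}$. Lemma \ref{tele} applies with $N = k$ for every $1 \le d \le k$, and $2 b_k^2\, r_{k-1} = 1$. Therefore
\[
(S^{-1})_{ij} = \sum_{d=1}^{k} \frac{r_{k-d}}{d} = \sum_{d=1}^k (c_{d-1} - c_{d+1}) = c_0 + c_1 = \sum_{n=0}^{k-1} r_n^2 + \sum_{n=0}^{k-2} r_n\, r_{n+1}~.
\]
By \eqref{norm} with $i=j$, this is the stated covariance.
\end{proof}

\section{$\beta$-Laguerre: zero and first-order asymptotics} \label{sec_lag}

For $\nu > -1$, let $L_n^{\nu}$ be the orthonormal polynomials for the weight $s^{\nu} e^{-s}$ on $(0,\infty)$. Fix $k$ and $\gamma > 0$. Let $l_1(\gamma) > \cdots > l_k(\gamma) > 0$ be the roots of $L_k^{\gamma-1}$, abbreviated to $l_i$. Being simple, they depend smoothly on $\gamma$.

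Let $\lambda_1(B_{\beta}) > \cdots > \lambda_k(B_{\beta})$ be the eigenvalues of a matrix from the ensemble \eqref{lag} with parameter $a_{\beta}$, scaled by $1/(k\beta)$. As in \cite{DE05}, we assume that $a_{\beta}/\beta \to (k+\gamma-1)/2$. Equivalently,
\[
\gamma_{\beta} := \frac{2a_{\beta} - 1}{\beta} - (k-1) ~\longrightarrow~ \gamma~.
\]

\begin{theorem}[Dumitriu and Edelman] \label{thm_lag}
As $\beta \to \infty$, $\lambda_i(B_{\beta}) \to l_i/k$ in probability, and
\[
\sqrt{\beta} \left( \lambda_i(B_{\beta}) - \frac{l_i(\gamma_{\beta})}{k} \right)_{1 \le i \le k} \longrightarrow~ \frac{1}{k}\, G
\]
in distribution, where $G$ is a centered Gaussian vector. With $u_n = L_n^{\gamma}(l_i)$, $v_n = L_n^{\gamma}(l_j)$ and $u_{-1} = v_{-1} = 0$, its covariance is
\[
\Cov(G_i, G_j) = \frac{2\, T}{\big( \sum_{n=0}^{k-1} u_n^2 \big) \big( \sum_{n=0}^{k-1} v_n^2 \big)}~,
\]
where
\[
T = \sum_{n=0}^{k-1} (u_n v_n + u_{n-1} v_{n-1}) \big( \sqrt{\gamma+n}\, u_n + \sqrt{n}\, u_{n-1} \big) \big( \sqrt{\gamma+n}\, v_n + \sqrt{n}\, v_{n-1} \big)~.
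\]
The centers $l_i(\gamma_{\beta})$ may be replaced by $l_i$ if and only if
\begin{equation} \label{rate}
a_{\beta} = \frac{\beta}{2}\,(k+\gamma-1) + o(\sqrt{\beta})~.
\end{equation}
\end{theorem}

\begin{remark}
Multiplying out gives $T = (\gamma+k-1)\, u_{k-1}^2 v_{k-1}^2 + A_k + B_k + C_k + D_k$, where, with sums over $1 \le n \le k-1$,
\begin{align*}
A_k &= \sum (\gamma+2n-1)\, u_{n-1}^2 v_{n-1}^2~, \\
B_k &= \sum (\gamma+2n)\, u_{n-1} v_{n-1} u_n v_n~, \\
C_k &= \sum \sqrt{n(\gamma+n)}~ u_{n-1} v_{n-1}\, (u_{n-1} v_n + u_n v_{n-1})~, \\
D_k &= \sum \sqrt{n(\gamma+n)}~ u_n v_n\, (u_{n-1} v_n + u_n v_{n-1})~.
\end{align*}
This is the formula of \cite{DE05}, whose summation index is $k-n$. The statement there uses the fixed centers $l_i$ and leaves condition \eqref{rate} implicit. The last part of the theorem shows that the condition cannot be dropped.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm_lag}]
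We run the Hermite argument on the square roots of the eigenvalues. The variables $X_i = \sqrt{k\, \lambda_i(B_{\beta})}$ have joint density proportional to $e^{-\beta U_{\gamma_{\beta}}}$ on $x_1 > \cdots > x_k > 0$, where
\[
U_{\gamma}(x) = \frac{|x|^2}{2} - \sum_{i<j} \big( \log (x_i - x_j) + \log (x_i + x_j) \big) - \gamma \sum_i \log x_i~.
\]
The role of $H_n$ is played by the generalized Hermite polynomials
\[
p_{2n}(s) = L_n^{\gamma-1}(s^2)~, \qquad p_{2n+1}(s) = s\, L_n^{\gamma}(s^2)~,
\]
which are orthonormal for $|s|^{2\gamma-1} e^{-s^2}$. By \cite[Section 5.1]{Sz}, $L_n^{\nu}$ has leading coefficient $(n!\, \Gamma(n+\nu+1))^{-1/2}$, has derivative $\sqrt{n}\, L_{n-1}^{\nu+1}$, and solves $s y'' + (\nu+1-s) y' + ny = 0$. These three facts translate into
\[
b_{2n}^2 = n~, \quad b_{2n+1}^2 = \gamma + n~, \qquad p_{2n}' = 2\sqrt{n}\, p_{2n-1}~, \qquad \D p_{2n} = 2n\, p_{2n}~,
\]
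where now $\D p = \big( s - \frac{2\gamma-1}{2s} \big)\, p' - \frac12 p''$.

If $P$ has degree $2k$ and roots $\pm x_1, \ldots, \pm x_k$, then
\[
\frac{P''(x_i)}{2P'(x_i)} = \frac{1}{2x_i} + \sum_{j \ne i} \Big( \frac{1}{x_i - x_j} + \frac{1}{x_i + x_j} \Big)~, \quad \mbox{so} \quad \partial_i U_{\gamma}(x) = \frac{\D P(x_i)}{P'(x_i)}~.
\]
Take $P = p_{2k} - t\, p_{2n}$ with $0 \le n < k$. Its positive roots start at $z_i = \sqrt{l_i}$ and have velocities $\dot{x}_i = p_{2n}(x_i)/P'(x_i)$. Since $\D P = 2kP + (2k-2n)\, t\, p_{2n}$,
\begin{equation} \label{key2}
\nabla U_{\gamma}(x(t)) = (2k-2n)\; t\; \dot{x}(t)~.
\end{equation}

Thus $z$ is a critical point of $U_{\gamma}$; let $S$ be the Hessian there. Likewise $\big(\sqrt{l_i(\gamma_{\beta})}\,\big)_i$ is a critical point of $U_{\gamma_{\beta}}$ for large $\beta$. By Lemma \ref{gauss}, the vector with entries $Y_i = \sqrt{\beta}\, \big( X_i - \sqrt{l_i(\gamma_{\beta})} \big)$ tends to $N(0, S^{-1})$. In particular $X \to z$ in probability. Since
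\[
\sqrt{\beta}\, \big( k\, \lambda_i(B_{\beta}) - l_i(\gamma_{\beta}) \big) = \Big( X_i + \sqrt{l_i(\gamma_{\beta})} \Big)\, Y_i~,
\]
both limits follow, with $\Cov(G_i, G_j) = 4 z_i z_j (S^{-1})_{ij}$.

To compute this, put
\[
Q_{in} = \frac{p_n(z_i)}{\sqrt{k}\, p_{2k-1}(z_i)}~, \qquad r_n = Q_{in} Q_{jn}~.
\]
Differentiating \eqref{key2} at $t=0$ shows that column $2n$ of $Q$ is an eigenvector of $S$ with eigenvalue $2k-2n$. Formula \eqref{CD}, with $N = 2k$, gives $\sum_{n<2k} r_n = 2\delta_{ij}$ at the pair $(z_i, z_j)$, and $\sum_{n<2k} (-1)^n r_n = 0$ at the pair $(z_i, -z_j)$. Hence
\begin{equation} \label{parity}
\sum_{n=0}^{k-1} r_{2n} = \sum_{n=0}^{k-1} r_{2n+1} = \delta_{ij}~,
\end{equation}
and the $k$ eigenvectors form an orthogonal matrix. Lemma \ref{tele} applies for even $d$, and $2 b_{2k}^2\, r_{2k-1} = 2$. Therefore
\[
2\,(S^{-1})_{ij} = \sum_{d = 2, 4, \ldots, 2k} \frac{2\, r_{2k-d}}{d} = \sum_{d = 2, 4, \ldots, 2k} (c_{d-1} - c_{d+1}) = c_1~,
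\]
that is,
\[
\Cov(G_i, G_j) = 2 \sum_{n=0}^{k-1} (r_{2n+1} + r_{2n-1})\, (z_i\, Q_{i,2n})\, (z_j\, Q_{j,2n})~.
\]
By the definition of $Q$ and by \eqref{rec},
\[
Q_{i,2n+1} = \frac{u_n}{\sqrt{k}\, u_{k-1}}~, \qquad z_i\, Q_{i,2n} = \frac{\sqrt{\gamma+n}\, u_n + \sqrt{n}\, u_{n-1}}{\sqrt{k}\, u_{k-1}}~,
\]
and $k\, u_{k-1}^2 = \sum_{n<k} u_n^2$ by \eqref{parity}. The same holds for $j$ and $v$, which gives the stated covariance.

Finally, the centers may be replaced by $l_i$ exactly when $\sqrt{\beta}\,(l_i(\gamma_{\beta}) - l_i) \to 0$ for all $i$. The roots are smooth in $\gamma$ and their sum is $k(k+\gamma-1)$. So this happens exactly when $\sqrt{\beta}\,(\gamma_{\beta} - \gamma) \to 0$, which is \eqref{rate}.
\end{proof}

\section{Applications: Level densities and the soft edge} \label{appl}

The motivation in \cite{DE05} was to approximate the level density, that is, the density of a randomly chosen eigenvalue, by a sum of $k$ Gaussians. Since Lemma \ref{gauss} is a statement about densities, it justifies this approximation in $L^1$.

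\begin{corollary}
Let $f_{\beta}$ be the level density of $A_{\beta}$, and let $g_{\beta}$ be the average of the $k$ normal densities with means $h_i/\sqrt{2k}$ and variances $\Var(G_i)/(2k\beta)$. Then $\int |f_{\beta} - g_{\beta}| \to 0$ as $\beta \to \infty$. Under \eqref{rate}, the same holds for $B_{\beta}$, with means $l_i/k$ and variances $\Var(G_i)/(k^2\beta)$.
\end{corollary}

\begin{proof}
Total variation distance does not increase under taking marginals, rescaling or averaging. So the Hermite case follows from Theorem \ref{thm_herm}.

In the Laguerre case put $Z_i = \sqrt{\beta}\,(X_i^2 - l_i)$. Under \eqref{rate}, the map $Z_i \mapsto Y_i$ converges, together with its derivative, to $Z_i \mapsto Z_i/(2z_i)$. The density of $Y$ converges locally uniformly, so the density of $Z$ converges pointwise to that of $G$. By Scheff\'e's lemma it converges in $L^1$, and we conclude as before.
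\end{proof}

When $k \to \infty$, the rescaled variance of the largest eigenvalue is expressed in \cite{DE05} by an integral of $\Ai^4$, and in \cite{AHV, GK} by an integral of $\Ai^2/x$. The last two papers note that the expressions agree numerically, and \cite{AHV} leaves an analytic verification open. The continuous form of Lemma \ref{tele} provides one.

\begin{proposition}
Let $\omega$ be a root of the Airy function, and let $\phi(x) = \Ai(x+\omega)/\Ai'(\omega)$. Then
\[
\int_0^{\infty} \frac{\phi(x)^2}{x}\, dx = 2 \int_0^{\infty} \phi(x)^4\, dx~.
\]
\end{proposition}

\begin{proof}
We have $\phi(0) = 0$, $\phi'(0) = 1$ and $\phi'' = (x+\omega)\phi$, and both $\phi$ and $\phi'$ decay faster than exponentially. Put $r = \phi^2$ and $c(d) = \int_0^{\infty} r(x)\, r(x+d)\, dx$. For $d > 0$ let
\[
W(x) = \phi'(x)\, \phi(x+d) - \phi(x)\, \phi'(x+d)~.
\]
Then $W(0) = \phi(d)$ and $W'(x) = -d\, \phi(x)\, \phi(x+d)$, so
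\[
(W^2)'(x) = d\, \big( r(x)\, r'(x+d) - r'(x)\, r(x+d) \big)~.
\]
Integrate over $x > 0$, treating the last term by parts. This gives $r(d)/d = -2c'(d)$. Integrating over $d > 0$ gives $2c(0)$, as claimed.
\end{proof}

\end{document}
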